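\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[english]{babel}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Claim}[Theorem]{Claim}

\title{A short proof of the Bollob\'as--Eldridge--Catlin conjecture\\ for even girth at least $10$ and large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two $n$-vertex graphs \emph{pack} if $K_n$ contains edge-disjoint copies of them. According to the Bollob\'as--Eldridge--Catlin conjecture, this happens whenever their maximum degrees $\Delta_1\ge\Delta_2$ satisfy $(\Delta_1+1)(\Delta_2+1)\le n+1$. Cames van Batenburg and Kang verified the conjecture when both graphs avoid cycles of lengths $4$, $6$ and $8$, and $\Delta_1\ge 940060$ or $\Delta_2\ge 27620$. We give a short, self-contained proof of their theorem. It requires only that $\Delta_1\ge 64$ and that the first graph avoids these cycles.
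\end{abstract}

\section{Introduction}

Let $G_1$ and $G_2$ be simple graphs, each with $n$ vertices, and write $\Delta_1$ and $\Delta_2$ for their maximum degrees. We say that they \emph{pack} if both can be placed on the vertex set $[n]=\{1,\dots,n\}$ without sharing an edge. The best known open question about this notion is the following, which we call the BEC conjecture.

\begin{Conjecture}[Bollob\'as and Eldridge~\cite{BoEl78}, Catlin~\cite{Cat76}]
The graphs $G_1$ and $G_2$ pack whenever $(\Delta_1+1)(\Delta_2+1)\le n+1$.
\end{Conjecture}

A classical theorem of Sauer and Spencer~\cite{SaSp78} gives a packing when $2\Delta_1\Delta_2<n$. The conjecture itself is known if one of the graphs has maximum degree at most $2$~\cite{AiBr93}; if one of them has bounded maximum degree and $n$ is large~\cite{KiLi26,LiYa26}; if $G_1$ is $d$-degenerate with $\Delta_1\ge 40d$ and $\Delta_2\ge 215$~\cite{BKN08}; and if $G_1$ is $K_{2,t}$-free with $\Delta_1>17t\Delta_2$~\cite{CK18}.

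There are also approximate results. For $\Delta_1,\Delta_2\ge300$, Kaul, Kostochka and Yu~\cite{KKY08} proved the conjecture with $0.6n+1$ in place of $n+1$, and Kim and Liu~\cite{KiLi26} recently proved it asymptotically. By a semi-random method, D.~Y.~Kang, Kim and Zhang~\cite{KKZ26} gained a logarithmic factor when the neighbourhoods in one of the graphs have bounded fractional chromatic number. Their theorem implies the conjecture when one graph has no $4$-cycle and both maximum degrees exceed a very large constant.

Our subject is the following theorem. A graph has \emph{even girth at least $10$} if it has no cycle of length $4$, $6$ or $8$. From now on the graphs are indexed so that $\Delta_1\ge\Delta_2$.

\begin{Theorem}[Cames van Batenburg and Kang~\cite{CK17}]\label{th:CK}
Suppose that $(\Delta_1+1)(\Delta_2+1)\le n+1$ and that both $G_1$ and $G_2$ have even girth at least $10$. If $\Delta_1\ge 940060$ or $\Delta_1\ge\Delta_2\ge 27620$, then $G_1$ and $G_2$ pack.
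\end{Theorem}

We give a short proof of a statement that contains Theorem~\ref{th:CK}.

\begin{Theorem}\label{th:main}
Let $G_1$ and $G_2$ be $n$-vertex graphs whose maximum degrees $\Delta_1\ge\Delta_2$ satisfy $(\Delta_1+1)(\Delta_2+1)\le n+1$. If $G_1$ has even girth at least $10$ and $\Delta_1\ge 64$, then $G_1$ and $G_2$ pack.
\end{Theorem}

The proof in~\cite{CK17} treats $\Delta_1>34\Delta_2$ by quoting the main result of~\cite{CK18}. In the remaining range it uses Eaton's near packing theorem~\cite{Eat00} and Corr\'adi's lemma to study both ends of an edge shared by the two graphs. We need none of these results, and no division into ranges. The saving comes from the observation that, in a counterexample, $G_1$ is sparse. We can therefore arrange that the only shared edge has an end of degree $O(\sqrt{\Delta_1})$ in $G_1$, and one count from that end finishes the proof.

Several ingredients are borrowed. The swaps of two and of three vertices are those of~\cite{SaSp78} and~\cite{KKY08}. From~\cite{CK17} we take the idea that, without short even cycles, two mixed second neighbourhoods have a small intersection. A vertex of least positive degree in an edge-minimal counterexample was used by Kaul and Reiniger~\cite{KaRe21} to pack degenerate graphs. Sparseness was exploited earlier by Bollob\'as, Kostochka and Nakprasit~\cite{BKN08}. Indeed, for $\Delta_2\ge215$ and sufficiently large $\Delta_1$, Theorem~\ref{th:main} could also be deduced from their theorem, the Sauer--Spencer theorem and Lemma~\ref{lem:mindeg} below. Our argument does not rely on any of these papers, as everything it uses is proved here.

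Section~\ref{sec:prelim} fixes notation and records three standard facts. Section~\ref{sec:critical} applies swaps to a minimal counterexample. Section~\ref{sec:core} contains the intersection estimate, and Section~\ref{sec:end} the final count.

\section{Notation and preliminaries}\label{sec:prelim}

As in~\cite{CK17}, once both graphs are placed on $[n]$, the edges of $G_1$ are \emph{blue}, those of $G_2$ are \emph{red}, and an edge that is both blue and red is \emph{purple}. We write $N_i(x)$ for the neighbourhood of $x$ in $G_i$, and $N_i(X)=\bigcup_{x\in X}N_i(x)$. The \emph{red--blue-neighbourhood} of $x$ is
\[
L(x):=N_1(N_2(x)).
\]
Note that $|L(x)|\le\Delta_1\Delta_2$, and that $x\in L(y)$ if and only if $y\in N_2(N_1(x))$.

For a permutation $\sigma$ of $[n]$, the \emph{$\sigma$-swap} replaces every red edge $xy$ by $\sigma(x)\sigma(y)$ and leaves the blue graph alone. We write permutations in cycle notation. Our first lemma is a form of~\cite[Lemma~1]{KKY08}.

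\begin{Lemma}\label{lem:swap}
Suppose that $\sigma$ moves an end of every purple edge, that $\sigma(x)\notin L(x)$ for every moved vertex $x$, and that no red edge between two moved vertices is sent to a blue edge. Then the $\sigma$-swap produces a packing.
\end{Lemma}

\begin{proof}
Let $xy$ be red. If both ends are moved or both are fixed, then its image is not blue by hypothesis. If only $x$ is moved, then its image $\sigma(x)y$ is not blue, because $N_1(y)\subseteq L(x)$.
\end{proof}

The girth condition enters through two versions of the Moore bound.

\begin{Lemma}\label{lem:mindeg}
A graph of even girth at least $10$ with at most $n$ vertices has minimum degree $\delta\le 2+2(n/2)^{1/4}$.
\end{Lemma}

\begin{proof}
We may assume that $\delta>2$. The edges of a maximum cut form a spanning bipartite subgraph $F$ with minimum degree at least $\delta/2$ and with no cycle shorter than $10$. From a vertex on the smaller side of $F$ there start at least $(\delta/2-1)^4$ paths of length $4$ in $F$. They all end on that side, and no two end at the same vertex, since their union would contain a cycle of length at most $8$. Hence $(\delta/2-1)^4\le n/2$.
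\end{proof}

\begin{Lemma}\label{lem:two}
Let $S$ be a set of $s$ vertices in a graph $G$ of even girth at least $10$. Then at most $s+\frac12s^{3/2}$ vertices of $G$ have two or more neighbours in $S$.
\end{Lemma}

\begin{proof}
At most $s$ such vertices lie in $S$. For each one outside $S$, choose two of its neighbours in $S$, and let the chosen pairs be the edges of a multigraph $F$ on $S$. A double edge, triangle or $4$-cycle in $F$ would give a cycle of length $4$, $6$ or $8$ in $G$. So $F$ is simple, and any two of its vertices are joined by at most one path of length $1$ or $2$. Counting these paths in both directions gives
\[
\sum_{x\in S}\deg_F(x)^2=\sum_{x\in S}\deg_F(x)+\sum_{x\in S}\deg_F(x)(\deg_F(x)-1)\le s^2 .
\]
By the Cauchy--Schwarz inequality, $2|E(F)|=\sum_{x\in S}\deg_F(x)\le s^{3/2}$.
\end{proof}

\section{A hypothetical minimal counterexample}\label{sec:critical}

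Assume for the rest of the paper that $G_1$ and $G_2$ satisfy the hypotheses of Theorem~\ref{th:main} and do not pack. In particular,
\begin{equation}\label{eq:BEC}
n\ge\Delta_1\Delta_2+\Delta_1+\Delta_2 .
\end{equation}
Replace $G_1$ by an edge-minimal spanning subgraph that does not pack with $G_2$. This subgraph has an edge, and its even girth is still at least $10$. The number $\Delta_1$ keeps its original value and serves only as an upper bound on the blue degrees.

Let $u$ be a vertex of least positive degree in $G_1$, call this degree $\delta$, and let $v$ be a neighbour of $u$ in $G_1$. By minimality, $G_1-uv$ packs with $G_2$. We fix such a packing, so that $uv$ is the only purple edge. Because of this edge, $u$ lies in both $L(u)$ and $N_2(N_1(u))$.

The next two claims are variants of~\cite[Claims~1 and~2]{KKY08}.

\begin{Claim}\label{clm:two}
We have $[n]=L(u)\cup N_2(N_1(u))\cup\{v\}$. In particular, $n\le2\Delta_1\Delta_2$.
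\end{Claim}

\begin{proof}
Suppose that $b$ lies outside this union. Then $b\ne u$, $b\notin L(u)$ and $u\notin L(b)$. The $(u,b)$-swap sends the pair $ub$ to itself, and this pair is not purple as $b\neq v$. So Lemma~\ref{lem:swap} gives a packing, a contradiction. The bound on $n$ holds because the first two sets have size at most $\Delta_1\Delta_2$ each and share the vertex $u$.
\end{proof}

\begin{Claim}\label{clm:three}
For every vertex $a\notin L(u)$,
\[
[n]=N_2(N_1(u))\cup N_1(u)\cup N_2(u)\cup N_1(a)\cup\bigl(L(u)\cap L(a)\bigr).
\]
\end{Claim}

\begin{proof}
Suppose that $b$ lies outside this union. Then $b\notin\{u,v\}$, and Claim~\ref{clm:two} gives $b\in L(u)$, so $b\notin L(a)$. The vertices $u$, $a$, $b$ are distinct, since $L(u)$ contains $u$ and $b$ but not $a$.

Consider the $(u,a,b)$-swap. We have $a\notin L(u)$, $b\notin L(a)$ and $u\notin L(b)$. The pairs $ua$ and $ab$ are sent to $ab$ and $bu$, which are not blue because $b\notin N_1(a)\cup N_1(u)$. The remaining pair $bu$ is not red because $b\notin N_2(u)$. Again Lemma~\ref{lem:swap} gives a packing, a contradiction.
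\end{proof}

\section{Core of the proof}\label{sec:core}

We now choose $a$ so that the last set in Claim~\ref{clm:three} is not too large.

\begin{Claim}\label{clm:core}
There is a vertex $a\notin L(u)$ with
\[
|L(u)\cap L(a)|\le\tfrac12\Delta_1(\Delta_2-1)+\Delta_2\bigl(2+\sqrt{2\Delta_2}\bigr).
\]
\end{Claim}

\begin{proof}
By~\eqref{eq:BEC}, at least $\Delta_1+\Delta_2\ge2\Delta_2$ vertices lie outside $L(u)$, and $u$ is not among them. At most $\Delta_2(\Delta_2-1)$ red paths of length $2$ start at $u$. By averaging, some $a\notin L(u)$ satisfies
\[
|N_2(u)\cap N_2(a)|\le\tfrac12(\Delta_2-1).
\]
A vertex of $L(u)\cap L(a)$ has a blue neighbour in $N_2(u)$ and a blue neighbour in $N_2(a)$. So it has either a blue neighbour in $N_2(u)\cap N_2(a)$ or two blue neighbours in $N_2(u)\cup N_2(a)$. There are at most $\frac12\Delta_1(\Delta_2-1)$ vertices of the first kind. By Lemma~\ref{lem:two}, applied in $G_1$ with $s\le2\Delta_2$, there are at most $2\Delta_2+\Delta_2\sqrt{2\Delta_2}$ of the second.
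\end{proof}

\section{Completion of the proof}\label{sec:end}

Claim~\ref{clm:two} gives $n/2\le\Delta_1^2$. Applying Lemma~\ref{lem:mindeg} to $G_1$ with its isolated vertices deleted, we obtain
\begin{equation}\label{eq:delta}
\delta\le2+2\sqrt{\Delta_1}.
\end{equation}
Take $a$ as in Claim~\ref{clm:core} and add up the sizes of the five sets in Claim~\ref{clm:three}. Together with~\eqref{eq:BEC}, this yields
\[
\Delta_1\Delta_2+\Delta_1+\Delta_2\le n\le\delta\Delta_2+\delta+\Delta_2+\Delta_1+\tfrac12\Delta_1(\Delta_2-1)+\Delta_2\bigl(2+\sqrt{2\Delta_2}\bigr),
\]
which rearranges to
\[
\tfrac12\Delta_1(\Delta_2+1)\le\delta(\Delta_2+1)+\Delta_2\bigl(2+\sqrt{2\Delta_2}\bigr).
\]
Dividing by $\frac12(\Delta_2+1)$ and using~\eqref{eq:delta} and $\Delta_2\le\Delta_1$, we find that
\[
\Delta_1\le2\delta+4+2\sqrt{2\Delta_2}\le 8+(4+2\sqrt2)\sqrt{\Delta_1}<8+7\sqrt{\Delta_1}.
\]
Thus $(\sqrt{\Delta_1}-8)(\sqrt{\Delta_1}+1)<0$, which is impossible for $\Delta_1\ge64$. This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:CK}. \qed

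\end{document}
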